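# The degree of a periodically forced autonomous system at degenerate cycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kamenskii, Makarenkov and Nistri computed the Leray–Schauder degree of the periodic problem for $\dot y=f(y)+\varepsilon g(t,y,\varepsilon)$ on a set whose boundary meets cycles of $f$. They assumed that $f$ is $C^1$ and that the cycles are simple. We remove both assumptions, under a boundary condition that is sharp at crossing points. The sign of Malkin's integral is replaced by an integer-valued function on the complement of a cone, which we reduce to a finite-dimensional index when $f$ is $C^1$. For analytic $f$ and generic $g$, we allow an arbitrary set of unperturbed periodic solutions and obtain the exact number of forced ones. For planar cycles we replace the known lower bound of two forced solutions by the optimal one.

## 1. Introduction

### 1.1. Setting

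Consider
$$\dot y=f(y)+\varepsilon g(t,y,\varepsilon),\qquad y\in\mathbb R^n. \tag{1}$$
Unless more is stated, $f$ is only continuous. The function $g$ is $T$-periodic in $t$ and Carathéodory: measurable in $t$, continuous in $(y,\varepsilon)\in\mathbb R^n\times[0,1]$, and dominated on bounded sets by an integrable function of $t$.

Let $X$ and $L^1$ be the spaces of continuous and of integrable $T$-periodic $\mathbb R^n$-valued functions. We identify $\mathbb R^n$ with the constant functions. Put $S_\theta y=y(\cdot+\theta)$ and $K=(d/dt+1)^{-1}:L^1\to X$, and define
$$\Phi(y)=y-K(y+f(y)),\qquad G_\varepsilon(y)=g(\cdot,y(\cdot),\varepsilon),\qquad \Phi_\varepsilon=\Phi-\varepsilon KG_\varepsilon .$$
The equation $\Phi(y)=Kh$ means $\dot y=f(y)+h$. Thus $\Phi_\varepsilon$ is a compact perturbation of the identity whose zeros are the $T$-periodic solutions of (1).

Let $Z=\Phi^{-1}(0)$. The *orbit* $\{S_\theta x\}$ of $x\in Z$ is either an equilibrium or a circle in $X$, called a *cycle*. A cycle is *isolated* if it is open in $Z$. Nearby solutions with other periods are allowed.

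### 1.2. Previous results

Let $W\subset X$ be bounded and open. Capietto, Mawhin and Zanolin [CMZ] proved, for continuous $f$, that
$$\deg(\Phi,W)=(-1)^n\deg(f,W\cap\mathbb R^n)\qquad\text{if }Z\cap\partial W=\emptyset . \tag{2}$$
When $f$ has a flow $\varphi_t$, they also obtained $\deg(I-\varphi_T,U)=(-1)^n\deg(f,U)$ for bounded open $U\subset\mathbb R^n$ with no fixed point of $\varphi_T$ on $\partial U$.

The main theorem of Makarenkov's thesis [M1, Theorems 1.2–1.4], published for Carathéodory $g$ in [KMN], allows $Z\cap\partial W$ to be finite. It requires $f\in C^1$, and it requires each $x\in Z\cap\partial W$ to lie on a *simple* cycle, meaning that the multiplier $1$ has algebraic multiplicity one. Let $z\neq0$ be a periodic solution of the adjoint variational equation, let $\beta(x)$ count the multipliers greater than $1$, and let
$$M_x(\theta)=\operatorname{sign}\langle\dot x(0),z(0)\rangle\int_0^T\langle z(t),g(t-\theta,x(t),0)\rangle\,dt$$
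be Malkin's function. If $M_x(0)\ne0$ on $Z\cap\partial W$, then for small $\varepsilon>0$
$$\deg(\Phi_\varepsilon,W)=(-1)^n\deg(f,W\cap\mathbb R^n)-\sum(-1)^{\beta(x)}\deg(M_x,(a,b)). \tag{3}$$
The sum runs over the arcs $\{S_\theta x:a<\theta<b\}\subset W$ with endpoints on $\partial W$. These sources use a different operator with the same degree; see Lemma 1.

The closest further results are as follows.

- Makarenkov [M3] treats a limit cycle contained in the boundary of a domain in $\mathbb R^n$.
- Buică, Llibre and Makarenkov [BLM] prove existence and uniqueness near families of periodic solutions whose dimension equals the geometric multiplicity of the multiplier $1$.
- Hale and Táboas [HT], and Chillingworth and Sbano [CS], study branching in smooth problems where this equality fails, mainly with one extra degenerate direction.
- For an arbitrary isolated cycle of a planar $C^1$ field, [M1, Theorem 2.5] and [M2] give two forced solutions under a winding number condition.

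I know of no extension of (3) to arbitrary degenerate cycles or to nonsmooth $f$.

### 1.3. The main theorem

For $x\in Z$, let $C_x$ be the set of $v\in L^1$ for which there are $y_k\to x$ in $X$, $v_k\to v$ in $L^1$ and $\varepsilon_k\to0^+$ with
$$\dot y_k=f(y_k)+\varepsilon_kv_k . \tag{4}$$
This is a closed cone that does not depend on $g$. For nonconstant $x\in Z$ put
$$m_x(\theta)=g(\cdot-\theta,x(\cdot),0)\in L^1,\qquad \ell(y)=\int_0^T\langle y,\dot x\rangle\,dt .$$
Write $s^\pm=\max(\pm s,0)$. A cycle *crosses* $\partial W$ if it meets both $W$ and $X\setminus\overline W$.

**Theorem A.** *Let $f$ be continuous and $g$ Carathéodory.*

**(a)** *Let $x$ lie on an isolated cycle. For $u,v\notin C_x$, the point $(x,0)$ is an isolated zero of the map of $X\times\mathbb R$ given by*
$$(y,s)\mapsto\big(\Phi(y)-K(s^+v+s^-u),\,-\ell(y)\big). \tag{5}$$
*Its index $\iota(u,v)$ equals $\omega_x(v)-\omega_x(u)$ for a locally constant function $\omega_x:L^1\setminus C_x\to\mathbb Z$.*

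**(b)** *Let $W\subset X$ be bounded and open, and assume:*

- **(H1)** *only finitely many cycles cross $\partial W$, and no orbit is contained in $\partial W$;*
- **(H2)** *$G_0(x)\notin C_x$ for all $x\in Z\cap\partial W$.*

*Then the crossing cycles are isolated, and for all small $\varepsilon>0$*
$$\boxed{\ \deg(\Phi_\varepsilon,W)=(-1)^n\deg(f,W\cap\mathbb R^n)+\sum\big[\omega_x(m_x(b))-\omega_x(m_x(a))\big].\ } \tag{6}$$
*Here one point $x$ is chosen on each crossing cycle $\Gamma$, and the sum runs over the components $\{S_\theta x:a<\theta<b\}$ of the sets $\Gamma\cap W$. Only finitely many terms are nonzero.*

**(c)** *Suppose (H2) fails at a point $x$ whose orbit meets both $W$ and $X\setminus\overline W$ arbitrarily near $x$. Then $g$ can be modified, keeping $g(\cdot,\cdot,0)$ fixed, so that $\deg(\Phi_\varepsilon,W)$ is undefined along a sequence $\varepsilon\to0^+$.*

**(d)** *If $x$ lies on an isolated cycle and $\omega_x\circ m_x$ takes two different values, then for all small $\varepsilon>0$ equation (1) has two distinct $T$-periodic solutions that approach the cycle as $\varepsilon\to0$.*

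Only differences of $\omega_x$ matter, so formulas for it are understood up to an additive constant.

### 1.4. Computing $C_x$ and $\omega_x$

Let $f\in C^1$ and let $x\in Z$ be nonconstant. Put $L=d/dt-f'(x(t))$, acting on periodic functions, and let $d=\dim\ker L$. Choose a basis $z_1,\dots,z_d$ of the periodic solutions of the adjoint equation, and put
$$\Lambda v=\Big(\int_0^T\langle z_i,v\rangle\,dt\Big)_{i=1}^d .$$
Choose a linear map $E:\mathbb R^d\to X$ with $\Lambda E=I$, and a bounded linear map $R:X\to\mathbb R^{d-1}$ such that $(R,\ell)$ is injective on $\ker L$. As shown in Section 3, for small $(r,h)\in\mathbb R^{d-1}\times L^1$ the Lyapunov–Schmidt system
$$\dot y=f(y)+Ec+h,\qquad R(y-x)=r,\qquad \ell(y)=0 \tag{7}$$
has a unique solution $(y(r,h),c(r,h))$ near $(x,0)$. Define
$$F(r)=c(r,0),\qquad \mathcal C=\{\lim F(r_k)/\varepsilon_k:\ r_k\to0,\ \varepsilon_k\to0^+\}\subset\mathbb R^d .$$

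**Theorem B.** *We have $C_x=\Lambda^{-1}(\mathcal C)$. The cycle is isolated if and only if $0$ is an isolated zero of $F$. In that case there is a sign $\kappa=\pm1$ such that, for all $u,v\notin C_x$,*
$$\omega_x(v)-\omega_x(u)=\kappa\,\operatorname{ind}_0\big[(r,s)\mapsto F(r)-s^+\Lambda v-s^-\Lambda u\big]. \tag{8}$$
*Moreover:*

1. *Let $d=1$, with any algebraic multiplicity, and let $Y_T$ be the monodromy matrix. Normalize $z_1$ by $\operatorname{adj}(I-Y_T)=\dot x(0)z_1(0)^\top$. Then $C_x=\ker\Lambda$ and $\omega_x=-\frac12\operatorname{sign}\Lambda$. In particular, (6) contains (3).*
2. *Let $F=F_p+o(|r|^p)$, where $F_p$ is a homogeneous polynomial map of degree $p$ vanishing only at $0$. Then $\mathcal C=F_p(\mathbb R^{d-1})$, and $F_p$ may replace $F$ in (8). If $p$ is odd, then $\omega_x(v)-\omega_x(-v)$ is odd for every $v\notin C_x$.*
3. *If $f$ is analytic and the cycle is isolated, then $\mathcal C$ is subanalytic of dimension less than $d$. Hence $C_x$ is nowhere dense.*

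Here is one consequence, valid for every $d$. Suppose $p$ is odd and $g(t+T/2,\cdot,0)=-g(t,\cdot,0)$. If $\Lambda m_x(\theta)\notin F_p(\mathbb R^{d-1})$ for a single $\theta$, then Theorem A(d) gives two forced periodic solutions, because $m_x(\theta+T/2)=-m_x(\theta)$.

### 1.5. Arbitrary sets of periodic solutions

Hypothesis (H1) excludes continuous families of cycles crossing the boundary. For analytic $f$ we can treat these too, with no assumption on the structure of $Z$.

For $f\in C^1$, with flow $\varphi_t$, put
$$H(\xi)=\int_0^T\varphi_{T-t}'(\varphi_t\xi)\,g(t,\varphi_t\xi,0)\,dt .$$
Let $U\subset\mathbb R^n$ be bounded and open, with $\varphi_T$ defined on $\overline U$. Fix a finite union $O\supset\overline U$ of open balls with $\varphi_T$ defined on $\overline O$, and set
$$V_\varepsilon=\{(\xi,(\xi-\varphi_T\xi)/\varepsilon):\xi\in O\}.$$
Let $\mathcal N$ be the set of limits in $O\times\mathbb R^n$ of sequences $q_k\in V_{\varepsilon_k}$ with $\varepsilon_k\to0^+$. Write $P_\varepsilon$ for the time-$T$ map of (1).

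**Theorem C.** *Let $f$ be real analytic. There are:*

- *a subanalytic partition $\mathcal N=\Sigma\sqcup N_1\sqcup\dots\sqcup N_l$, where $\dim\Sigma<n$ and each $N_j$ is a connected oriented $C^1$ manifold of dimension $n$, open in $\mathcal N$;*
- *integers $\nu_j^+,\nu_j^-\ge0$, not both zero.*

*These data do not depend on $g$ and have the following properties. Let $g$ and $\partial_yg$ be continuous, and call $g$ regular if the graph of $H|_{\overline U}$ misses $\Sigma$ and is transverse to every $N_j$.*

**(a)** *If $g$ is regular, this graph meets $\mathcal N$ in finitely many points $q=(\xi_q,H(\xi_q))\in N_{j(q)}$. Let $\sigma(q)$ be the sign of the Jacobian at $q$ of the map $(\xi,v)\mapsto v-H(\xi)$ restricted to $N_{j(q)}$.*

*For small $\varepsilon>0$, the map $P_\varepsilon$ has exactly $\nu_{j(q)}^++\nu_{j(q)}^-$ fixed points near each $\xi_q$, and no others in $\overline U$. They tend to $\xi_q$ and are nondegenerate, and $\nu^\pm_{j(q)}$ of them have index $\pm\sigma(q)$. If no $\xi_q$ lies on $\partial U$, then*
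$$\deg(I-P_\varepsilon,U)=\sum_q\sigma(q)\big(\nu^+_{j(q)}-\nu^-_{j(q)}\big).$$

**(b)** *Regularity is preserved by $C^1$-small changes of $H$. There is a smooth $T$-periodic scalar function $\chi$ such that, for every $g$, the perturbation $g+\chi(t)a$ is regular for almost all $a\in\mathbb R^n$.*

Thus the first-order term generically determines the number of forced solutions, however degenerate the analytic system is. The construction of $\mathcal N$ is a real version of deformation to the normal cone [Fu].

### 1.6. The optimal planar count

**Theorem D.** *Let $n=2$, $f\in C^1$ and $g$ continuous. Let $U\subset\mathbb R^2$ be the region bounded by the trajectory of an isolated cycle. Suppose $H\ne0$ on $\partial U$, and put $w=\deg(H,U)$.*

*For small $\varepsilon>0$, equation (1) has at least $|w-1|$ $T$-periodic solutions starting in $U$, and at least $|w-1|$ starting outside $\overline U$. All of these approach the cycle as $\varepsilon\to0$. The bounds are attained for every $w\in\mathbb Z$.*

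For $w\ne1$, [M1] and [M2] obtain one solution on each side. They assume that a whole family of fields, one of which is $H$, does not vanish on $\partial U$. Under that stronger assumption they also show that no $T$-periodic solution meets $\partial U$, so our $2|w-1|$ solutions then stay on their respective sides.

## 2. Proof of Theorem A

We use the standard properties of the Leray–Schauder degree [KZ], including homotopy invariance with a varying domain.

### 2.1. Preliminaries

The first lemma is a case of the classical relatedness principle. It is needed only for comparison with the literature. Write $\mathcal Fy=f(y)+\varepsilon G_\varepsilon(y)$ and $(Q_\varepsilon y)(t)=y(T)+\int_0^t\mathcal Fy$.

**Lemma 1.** *If $W'\subset C([0,T],\mathbb R^n)$ is bounded and open, and $Q_\varepsilon$ has no fixed point on $\partial W'$, then $\deg(I-Q_\varepsilon,W')=\deg(\Phi_\varepsilon,W'\cap X)$.*

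*Proof.* The operators
$$y\mapsto e^{-\lambda t}y(T)+\int_0^te^{-\lambda(t-s)}(\lambda y+\mathcal Fy)\,ds,\qquad 0\le\lambda\le1,$$
all have the same fixed points. At $\lambda=1$, replace $y(T)$ by $(1-\mu)y(T)+\mu c$, where $0\le\mu\le1$ and
$$c=(1-e^{-T})^{-1}\int_0^Te^{s-T}(y+\mathcal Fy)\,ds .$$
A fixed point satisfies $y(T)-c=e^{-T}(y(0)-c)$ and $y(0)-c=(1-\mu)(y(T)-c)$. Hence $y(0)=c=y(T)$, and the fixed points are again unchanged. At $\mu=1$ the operator is $K(y+\mathcal Fy)$, which takes values in $X$. The reduction property finishes the proof. ∎

The map $\Phi$ commutes with shifts and is proper on bounded closed sets. The set $\{(x,v):x\in Z,\ v\in C_x\}$ is closed, by a diagonal argument, and $C_{S_\theta x}=S_\theta C_x$. Therefore
$$B=\{x\in Z:G_0(x)\in C_x\}$$
is closed, and
$$S_\theta x\in B\iff m_x(\theta)\in C_x .$$

By properness and dominated convergence, every bounded sequence of zeros of $\Phi_{\varepsilon_k}$ with $\varepsilon_k\to0^+$ has a subsequence converging to a point of $B$.

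Let $A\subset B$ be compact and relatively open. Choose a bounded open set $N$ with $N\cap B=\overline N\cap B=A$. Then
$$i(A)=\deg(\Phi_\varepsilon,N)$$
is defined and constant for small $\varepsilon>0$. By excision it does not depend on $N$. It is additive in $A$, and $i(\emptyset)=0$.

Now let $Y\subset Z$ be compact and relatively open, and choose a bounded open $N$ with $N\cap Z=\overline N\cap Z=Y$. Then (2) gives
$$i(B\cap Y)=(-1)^n\deg(f,N\cap\mathbb R^n). \tag{9}$$

### 2.2. Proof of (a)

Since $x$ is $C^1$ and nonconstant,
$$\ell(S_\sigma x)=\sigma\int_0^T|\dot x|^2dt+o(\sigma). \tag{10}$$
The cycle is isolated, so there is an open ball $D\subset X$ about $x$ with $Z\cap\overline D\cap\ker\ell=\{x\}$. Properness then gives
$$y_k\in\overline D,\quad \ell(y_k)=0,\quad \Phi(y_k)\to0\quad\Longrightarrow\quad y_k\to x. \tag{11}$$

For a continuous path $\gamma:[a,b]\to L^1$ with endpoints outside $C_x$, put
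$$j(\gamma)=\deg\Big((y,s)\mapsto\big(\Phi(y)-\varepsilon K\gamma(s),-\ell(y)\big),\ D\times(a,b)\Big).$$
By (11), as $\varepsilon\to0^+$ the zeros in $\overline D\times[a,b]$ accumulate only at points $(x,s)$ with $\gamma(s)\in C_x$. So $j(\gamma)$ is defined and independent of small $\varepsilon>0$.

The same argument applies uniformly to the linear homotopy between two paths with the same endpoints. An increasing affine change of $s$ does not alter the degree. Hence $j(\gamma)$ depends only on the endpoints of $\gamma$.

Moreover, $j$ is additive under concatenation at a point outside $C_x$, and it vanishes on paths that miss $C_x$. It follows that
$$j(\gamma)=\omega_x(\gamma(b))-\omega_x(\gamma(a))$$
for a locally constant integer-valued function $\omega_x$ on the open set $L^1\setminus C_x$.

If $u,v\notin C_x$, then (11) shows that $(x,0)$ is the only zero of (5) in $\overline D\times[-\varepsilon,\varepsilon]$ for small $\varepsilon$. Rescaling $s$ identifies its index with $j(\gamma)$ for the path $\gamma(s)=s^+v+s^-u$, $-1\le s\le1$. This proves (a).

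### 2.3. The index of an arc

**Lemma 2.** *Let $x$ lie on an isolated cycle and have least period $\tau$. Let $a<b<a+\tau$, with $m_x(a),m_x(b)\notin C_x$. Then*
$$i\big(B\cap\{S_\theta x:a<\theta<b\}\big)=\omega_x(m_x(b))-\omega_x(m_x(a)).$$

*Proof.* Put $m=m_x$ and
$$\Theta=\{\theta\in[a,b]:m(\theta)\in C_x\},\qquad A=\{S_\theta x:\theta\in\Theta\}.$$
Then $\Theta$ is a compact subset of $(a,b)$, and $A$ is compact and relatively open in $B$. We must show that $i(A)=j(m|_{[a,b]})$.

*Step 1: move the section along the arc.* For $0\le\lambda\le1$ consider
$$\mathcal H_\lambda(y,s)=\big(\Phi(y)-\varepsilon KS_{\lambda s}m(s),\,-\ell(S_{-\lambda s}y)\big)$$
on $\Omega_\lambda=\{(y,s):a<s<b,\ S_{-\lambda s}y\in D\}$. This is a homotopy of compact perturbations of the identity, and $\{(y,s,\lambda):(y,s)\in\Omega_\lambda\}$ is bounded and relatively open.

By equivariance, $(y,s)$ is a zero of $\mathcal H_\lambda$ exactly when $(S_{-\lambda s}y,s)$ is a zero of $\mathcal H_0$. So there are no boundary zeros for small $\varepsilon$, and
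$$\deg(\mathcal H_1,\Omega_1)=j(m|_{[a,b]}).$$

*Step 2: restore the true forcing.* In $\mathcal H_1$, replace $S_sm(s)=G_0(S_sx)$ by
$$(1-\lambda)G_0(S_sx)+\lambda G_\varepsilon(y).$$
Take zeros $(y_k,s_k)\in\overline{\Omega_1}$ with $\varepsilon_k\to0^+$, $s_k\to\theta$ and arbitrary $\lambda_k\in[0,1]$. Applying (11) to $S_{-s_k}y_k$ gives $y_k\to S_\theta x$. The forcing terms therefore tend to $G_0(S_\theta x)$, so $\theta\in\Theta$.

Thus the zeros accumulate only on the compact subset $\{(S_\theta x,\theta):\theta\in\Theta\}$ of $\Omega_1$. Hence
$$j(m|_{[a,b]})=\deg\big((\Phi_\varepsilon(y),-\ell(S_{-s}y)),\,\Omega_1\big). \tag{12}$$
If $\Theta=\emptyset$, this degree and $i(A)$ both vanish. Assume from now on that $\Theta\ne\emptyset$.

*Step 3: remove the variable $s$.* Since $b-a<\tau$, Tietze's theorem gives a continuous $\vartheta:X\to[a,b]$ with $\vartheta(S_\theta x)=\theta$ for $\theta\in\Theta$. Using (10), choose $\delta>0$ such that
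$$\Theta+[-\delta,\delta]\subset(a,b),\qquad S_\sigma x\in D\ \text{ for }|\sigma|\le\delta,\qquad \pm\ell(S_{\pm\delta}x)>0 .$$
By compactness, a small enough open neighbourhood $N$ of $A$ has three properties:

- $\overline N\cap B=A$;
- $\Omega'=\{(y,s):y\in N,\ |s-\vartheta(y)|<\delta\}$ is contained in $\Omega_1$;
- $-\ell(S_{-s}y)$ has the sign of $s-\vartheta(y)$ whenever $y\in\overline N$ and $|s-\vartheta(y)|=\delta$.

By Step 2 and excision, $\Omega'$ may replace $\Omega_1$ in (12) for small $\varepsilon$. On $\Omega'$, deform the second component linearly to $s-\vartheta(y)$. No boundary zero appears: the first component is nonzero for $y\in\partial N$, and the second is nonzero on the rest of $\partial\Omega'$.

Finally, deform $\vartheta$ to $0$ in both the map and the domain. The product formula gives $\deg(\Phi_\varepsilon,N)=i(A)$. ∎

### 2.4. Proof of (b)

Crossing is an open condition on points of $Z$. There are only finitely many crossing cycles, so each of them is isolated.

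Let $Y$ be the union of the orbits contained in $\overline W$. It is compact, and we claim that it is open in $Z$. By (H1), an orbit in $Y$ meets $W$, so nearby orbits meet $W$ as well. They do not cross, because the crossing cycles form a compact set disjoint from $Y$. Hence they lie in $Y$.

The equilibria in $Y$ are exactly those in $W$. So (9) and excision give
$$i(B\cap Y)=(-1)^n\deg(f,W\cap\mathbb R^n).$$

Hypothesis (H2) says that $B\cap\partial W=\emptyset$. Therefore $\deg(\Phi_\varepsilon,W)=i(B\cap W)$, and $B\cap W$ is the disjoint union of $B\cap Y$ and the sets $B\cap\Gamma\cap W$ with $\Gamma$ crossing.

Each set $B\cap\Gamma\cap W$ is compact, so it meets only finitely many components of $\Gamma\cap W$. Each component is an arc shorter than the least period, and its endpoints lie on $\partial W$, hence outside $B$. Lemma 2 and additivity give (6).

### 2.5. Proofs of (c) and (d)

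For (c), take sequences as in (4) with $v=G_0(x)$. For each $\delta>0$ and all large $k$, the arc $\{S_\sigma y_k:|\sigma|<\delta\}$ meets both $W$ and $X\setminus\overline W$, hence meets $\partial W$. After shifting $y_k$ and $v_k$ by suitable $\sigma_k\to0$, we may assume $y_k\in\partial W$.

Put $e_k=v_k-G_{\varepsilon_k}(y_k)$, so that $e_k\to0$ in $L^1$. Pass to a subsequence for which $\varepsilon_k$ is strictly decreasing and $\sum\|e_k\|_{L^1}<\infty$. Define $e(t,\varepsilon)$ by linear interpolation of the values $e(\cdot,\varepsilon_k)=e_k$, with $e(\cdot,0)=0$ and $e(\cdot,\varepsilon)=e_1$ for $\varepsilon\geq\varepsilon_1$.

The function $e$ is Carathéodory, because $e_k\to0$ almost everywhere and $|e|\le\sum|e_k|$. With $g+e$ in place of $g$, the function $y_k\in\partial W$ solves (1) at $\varepsilon=\varepsilon_k$. This proves (c).

For (d), formula (9) gives $i(B\cap\Gamma)=0$ for the isolated cycle $\Gamma$. The domain of $\omega_x\circ m_x$ is open and $\tau$-periodic. Applying Lemma 2 to two complementary arcs shows that $\omega_x\circ m_x$ is itself $\tau$-periodic.

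The two different values are therefore taken at some $a<b<a+\tau$. The arcs $(a,b)$ and $(b,a+\tau)$ carry disjoint compact subsets of $B$ with nonzero index. Every neighbourhood of either subset contains a solution for all small $\varepsilon>0$. ∎

## 3. Proof of Theorem B, and examples

### 3.1. The reduction

The map
$$\Psi(y,c)=\big(\Phi(y)-KEc,\ R(y-x),\ -\ell(y)\big)$$
is a $C^1$ compact perturbation of the identity of $X\times\mathbb R^d$. Its derivative at $(x,0)$ is injective. Indeed, $Ly=Ec$ gives $c=\Lambda Ly=0$, and then $Ry=0$ and $\ell(y)=0$ give $y=0$. Hence $\Psi$ is a local diffeomorphism.

System (7) reads $\Psi(y,c)=(Kh,r,0)$, so it has a unique local solution, which is $C^1$ in $(r,h)$. Differentiating (7) and applying $\Lambda$ gives $\partial_hc(0,0)=-\Lambda$. Therefore
$$c(r,h)=F(r)-\Lambda h+o(\|h\|)\qquad\text{as }(r,h)\to0. \tag{13}$$

If $y_k\to x$, then (10) and the intermediate value theorem give $\sigma_k\to0$ with $\ell(S_{\sigma_k}y_k)=0$. Also, near $x$ the cycle meets $\ker\ell$ only at $x$. This proves the criterion for isolation, and it shows that we may assume $\ell(y_k)=0$ in (4).

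For such a sequence, $c(r_k,\varepsilon_kv_k)=0$ with $r_k=R(y_k-x)$. So (13) gives $\Lambda v\in\mathcal C$. Conversely, suppose $F(r_k)/\varepsilon_k\to\Lambda v$. Then $y_k=y(r_k,\varepsilon_kv)$ satisfies (4) with
$$v_k=v+Ec(r_k,\varepsilon_kv)/\varepsilon_k\to v .$$
Thus $C_x=\Lambda^{-1}(\mathcal C)$.

To prove (8), put $h(s)=s^+v+s^-u$ and $\zeta(r,s)=(Kh(s),r,0)$. We compute in two ways the index at $(x,0,0,0)$ of
$$\mathcal A(y,c,r,s)=\big(\Psi(y,c)-\zeta(r,s),\ c\big).$$

First, multiply the terms $KEc$ and $R(y-x)$ by $\lambda\in[0,1]$. The zero remains unique in a fixed neighbourhood. At $\lambda=0$ the product formula gives $\operatorname{ind}\mathcal A=\pm\iota(u,v)$, with a sign depending only on $d$.

Second, use $\eta=\Psi(y,c)$ as a coordinate. This multiplies the index by $\operatorname{ind}\Psi=\pm1$ and turns $\mathcal A$ into $(\eta-\zeta,c^*(\eta))$, where $c^*$ is the second component of $\Psi^{-1}$. Deform $c^*(\eta)$ to $c^*(\zeta)$ through $c^*((1-\lambda)\eta+\lambda\zeta)$, and then deform $\eta-\zeta$ to $\eta$. What remains is the index of $(r,s)\mapsto c(r,h(s))$.

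Finally, deform this last map linearly to $F(r)-\Lambda h(s)$. Suppose the deformation had nonzero zeros $(r_k,s_k)\to0$. Since $0$ is an isolated zero of $F$, we would have $s_k\ne0$ for large $k$. By (13), a subsequence of $F(r_k)/|s_k|$ would tend to $\Lambda u$ or $\Lambda v$, which is excluded. This proves (8).

### 3.2. Statements 1–3

**Statement 1.** Here $\mathbb R^{d-1}=\{0\}$. So the cycle is isolated, $C_x=\ker\Lambda$, and $\omega_x$ is constant on each of the two half-spaces.

Let $Y(t)$ be the fundamental matrix with $Y(0)=I$. The matrix $I-Y_T$ has corank one, so its adjugate is $\dot x(0)z_0^\top$ with $z_0\ne0$ and $z_0^\top Y_T=z_0^\top$. The stated normalization is $z_1(t)=Y(t)^{-\top}z_0$.

If $\Lambda v\ne0$, then $\iota(-v,v)$ is the index of the invertible linear map
$$(y,s)\mapsto(\Phi'(x)y-sKv,\,-\ell(y)).$$
For small $\delta>0$, replacing $\Phi'(x)$ by $\Phi'(x)+\delta K$ does not change this index. The new operator corresponds to $L+\delta$. By the relatedness principle [KZ, §28], its index is $\operatorname{sign}\det(I-e^{-\delta T}Y_T)$. Taking the Schur complement gives
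$$\iota(-v,v)=-\operatorname{sign}\ell\Big(\det(I-e^{-\delta T}Y_T)\,(L+\delta)^{-1}v\Big).$$
By variation of constants, as $\delta\to0$ the argument of $\ell$ tends to
$$Y(t)\operatorname{adj}(I-Y_T)\,Y_T\int_0^TY(s)^{-1}v(s)\,ds=(\Lambda v)\,\dot x(t).$$
Since $\ell(\dot x)>0$, we get $\iota(-v,v)=-\operatorname{sign}\Lambda v$, as claimed.

For a simple cycle,
$$\langle\dot x(0),z_0\rangle=\operatorname{tr}\operatorname{adj}(I-Y_T)=\prod_{\mu\ne1}(1-\mu),$$
where the product runs over the other multipliers. It has sign $(-1)^{\beta(x)}$. Hence $\omega_x\circ m_x=-\frac12(-1)^{\beta(x)}\operatorname{sign}M_x$, and (H2) becomes $M_x(0)\ne0$. The terms of (3) belonging to a noncrossing cycle telescope to zero. Thus (6) gives (3).

**Statement 2.** If $F(r_k)/\varepsilon_k\to q$, then $r_k\varepsilon_k^{-1/p}$ is bounded, and each of its limit points $\rho$ satisfies $F_p(\rho)=q$. Conversely, $F(\varepsilon^{1/p}\rho)/\varepsilon\to F_p(\rho)$. So $\mathcal C=F_p(\mathbb R^{d-1})$.

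The first argument holds uniformly along the linear homotopy from $F$ to $F_p$, so this homotopy preserves the index in (8). For odd $p$ the map $(r,s)\mapsto F_p(r)-s\Lambda v$ is odd, and its index is odd by Borsuk's theorem.

**Statement 3.** By the analytic implicit function theorem, $F$ is analytic. For small $\rho$, the set
$$\{(F(r)/\varepsilon,\varepsilon):|r|\le\rho,\ 0<\varepsilon<1\}$$
is globally subanalytic of dimension at most $d$. The part of its frontier at $\varepsilon=0$ is $\mathcal C\times\{0\}$, which therefore has dimension less than $d$ [DM]. Since $\Lambda$ is an open map, $C_x$ is nowhere dense. ∎

### 3.3. Examples

**Every reduced map occurs.** Let $T=2\pi$, and let $J$ generate the rotations of the $(e_1,e_2)$-plane in $\mathbb R^n$. Write points near the unit circle as $\xi=e^{\phi J}(e_1+r)$, with $r\in e_2^\perp\cong\mathbb R^{n-1}$.

Take any $C^1$ germ $F:(\mathbb R^{n-1},0)\to(\mathbb R^n,0)$ with $F'(0)=0$, and any continuous $2\pi$-periodic curve $\mathbf M$ in $\mathbb R^n$. Near the circle, put
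$$f(\xi)=J\xi-e^{\phi J}F(r),\qquad g(t,\xi,\varepsilon)=e^{\phi J}\mathbf M(\phi-t). \tag{14}$$
For $x=e^{tJ}e_1$ we have $d=n$. Take $\Lambda v=\frac1{2\pi}\int_0^{2\pi}e^{-tJ}v\,dt$ and $Ec=e^{tJ}c$, and let $R$ be $\Lambda$ followed by the orthogonal projection onto $e_2^\perp$. Then $y=e^{tJ}(e_1+r)$ and $c=F(r)$ solve (7) with $h=0$. So the reduced map is $F$, and $\Lambda m_x=\mathbf M$.

For $n=2$, Theorem B gives the following.

| $F(r)$ | $\mathcal C$ | $\omega_x(v)$ |
|---|---|---|
| $(r^3,r^4)$ | first axis | $\pm\frac12\operatorname{sign}(\Lambda v)_2$ |
| $(r^5,r^3)$ | second axis | $\pm\frac12\operatorname{sign}(\Lambda v)_1$ |
| $(r^3,r^2)$ | a ray | $0$ |

All three cycles are asymptotically stable and have the same variational equation. So (3) cannot be extended merely by replacing $(-1)^\beta$ with the fixed point index of the return map.

For $n=3$, identify $\mathbb R^2$ with $\mathbb C$ and take $F(r)=(r^p,0)$ with $p\ge2$. Then $\omega_x$ jumps by $\pm p$ across a hyperplane. A single arc can thus contribute an arbitrarily large integer to (6), whereas every term of (3) is $0$ or $\pm1$.

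**A field that is nowhere differentiable on its cycle.** In the coordinates $y=(1+r)e^{i\phi}$, let
$$\dot r=-r,\qquad \dot\phi=1-|r|,\qquad x=e^{it}.$$
Write $v=e^{it}(v^{(1)}+iv^{(2)})$. For a sequence as in (4), the radial equation gives $r_k=\varepsilon_k(Kv^{(1)}+o(1))$. Integrating the angular equation over a period then gives
$$\mu(v):=\int_0^{2\pi}\big(v^{(2)}-|Kv^{(1)}|\big)\,dt=0 .$$
So $C_x\subset\{\mu=0\}$. The sets $\{\pm\mu>0\}$ are connected and contain $\pm\dot x$.

Replace $|r|$ by $\lambda|r|$, with $0\le\lambda\le1$. The same computation shows that the zero defining $\iota(-\dot x,\dot x)$ stays uniformly isolated. At $\lambda=0$ its index is $-1$, by Statement 1. Hence $\omega_x=-\frac12\operatorname{sign}\mu$. Here Malkin's linear functional is replaced by a nonlinear one.

## 4. Proof of Theorem C

"Definable" means globally subanalytic. We use $C^1$ cell decomposition, definable choice, the monotonicity theorem, and the inequality $\dim(\overline A\setminus A)<\dim A$ for nonempty definable $A$; see [DM].

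The set $\mathcal V=\{(q,\varepsilon):q\in V_\varepsilon,\ 0<\varepsilon<1\}$ is a definable manifold of dimension $n+1$. Hence $\mathcal N$ is definable, closed in $O\times\mathbb R^n$, and of dimension at most $n$.

**Step 1: tangent planes converge at almost all points.** This is the usual argument for Thom's condition (compare [Lo]). Call $q\in\mathcal N$ *good* if $\mathcal N$ is a $C^1$ manifold of dimension $n$ near $q$, and $T_{q_k}V_{\varepsilon_k}\to T_q\mathcal N$ whenever $q_k\in V_{\varepsilon_k}$, $q_k\to q$ and $\varepsilon_k\to0$. We claim that the definable set of points that are not good has dimension less than $n$.

Suppose not. Then there are $c>0$ and a definable $C^1$ parametrization $q(\alpha)$ of an open piece of $\mathcal N$ by a box in $\mathbb R^n$, with the following property. Each $(q(\alpha),0)$ is a limit of points $(q',\varepsilon)\in\mathcal V$ satisfying
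$$\operatorname{dist}(T_{q'}V_\varepsilon,T_{q(\alpha)}\mathcal N)>c. \tag{15}$$
By monotonicity and definable choice, there are points $\pi(\alpha,\varepsilon)\in V_\varepsilon$, depending definably on $(\alpha,\varepsilon)$, that satisfy (15) and tend to $q(\alpha)$ as $\varepsilon\to0$. After shrinking the box, $\pi$ is defined and $C^1$ on its product with an interval $(0,\varepsilon_0)$.

By monotonicity, each entry of $\partial_\alpha(\pi-q)$ has a limit in $[-\infty,\infty]$ as $\varepsilon\to0$. Suppose that for every $\alpha$ one of these limits is nonzero. By cell decomposition, one fixed entry is then bounded away from zero on a smaller box, uniformly for small $\varepsilon$. By the mean value theorem, this contradicts the pointwise convergence $\pi-q\to0$.

So $\partial_\alpha\pi(\alpha,\varepsilon)\to q'(\alpha)$ for some $\alpha$. The range of $\partial_\alpha\pi$ lies in $T_\pi V_\varepsilon$, and $q'(\alpha)$ has rank $n$. This contradicts (15) and proves the claim.

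Remove from $\mathcal N$ the closure of the set of points that are not good, and decompose the rest into $C^1$ cells. Let the $N_j$ be the cells of dimension $n$, oriented arbitrarily. They are open in $\mathcal N$. Put $\Sigma=\mathcal N\setminus\bigcup N_j$.

**Step 2: the sheets.** Near $q\in N_j$ choose $C^1$ coordinates $(\alpha,\beta)\in\overline D\times\overline D$, with $D\subset\mathbb R^n$ a ball about $0$, in which $\mathcal N=N_j=\{\beta=0\}$. As $\varepsilon\to0$, the part of $V_\varepsilon$ in this box approaches $\{\beta=0\}$. By Step 1 and compactness, its tangent planes become uniformly horizontal.

For small $\varepsilon_0$, the projection $(\alpha,\beta,\varepsilon)\mapsto(\alpha,\varepsilon)$ is therefore a proper local diffeomorphism
$$\mathcal V\cap(D\times D\times(0,\varepsilon_0))\to D\times(0,\varepsilon_0).$$
Its domain is nonempty and its target is simply connected, so it is a finite trivial covering. Thus, in the box, $V_\varepsilon$ consists of a fixed positive number of disjoint graphs $\beta=h_i(\alpha,\varepsilon)$, with $h_i(\cdot,\varepsilon)\to0$ in $C^1$.

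Orient $V_\varepsilon$ by its coordinate $\xi$. Let $\nu_j^+$ count the graphs whose projection to $N_j$ preserves orientation, and let $\nu_j^-$ count the others. These numbers are locally constant in $q$, hence constant on $N_j$.

**Step 3: proof of (a).** Let $y$ solve (1) with $y(0)=\xi$. Differentiating $\varphi_{T-t}(y(t))$ gives Alekseev's formula
$$y(T)=\varphi_T\xi+\varepsilon\int_0^T\varphi'_{T-t}(y(t))\,g(t,y(t),\varepsilon)\,dt. \tag{16}$$
Hence $P_\varepsilon=\varphi_T+\varepsilon H_\varepsilon$, where $H_\varepsilon\to H$ in $C^1$ on $\overline O$.

Put $\Xi_\varepsilon(\xi,v)=v-H_\varepsilon(\xi)$ and $\Xi_0(\xi,v)=v-H(\xi)$. In the coordinate $\xi$, the restriction of $\Xi_\varepsilon$ to $V_\varepsilon$ is $(\xi-P_\varepsilon\xi)/\varepsilon$. If fixed points $\xi_k$ of $P_{\varepsilon_k}$ tend to $\xi\in O$ as $\varepsilon_k\to0^+$, then the corresponding points of $V_{\varepsilon_k}$ tend to $(\xi,H(\xi))$, which therefore lies in $\mathcal N$.

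For regular $g$, the intersection points over $\overline U$ form a compact discrete set, so there are finitely many. Near one of them, say $q$, the restriction of $\Xi_\varepsilon$ to each sheet converges in $C^1$, as a function of $\alpha$, to $\Xi_0|_{N_j}$. The latter has a nondegenerate zero at $q$, of sign $\sigma(q)$.

So each sheet carries exactly one zero near $q$, and this zero is nondegenerate. Its sign in the coordinate $\xi$ is $\sigma(q)$ or $-\sigma(q)$, according to the orientation of the sheet. This proves (a).

**Step 4: proof of (b).** Stability follows from the compactness of $\overline U$, the closedness of $\mathcal N$ and $\Sigma$, and the stability of transversality.

Choose a smooth periodic $\chi\ge0$ with $\int_0^T\chi=1$, concentrated so close to the left of $t=T$ that
$$\mathsf B(\xi)=\int_0^T\chi(t)\varphi'_{T-t}(\varphi_t\xi)\,dt$$
is invertible on $\overline O$. Adding $\chi(t)a$ to $g$ adds $\mathsf B(\xi)a$ to $H$.

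Consider the $C^1$ map $(\xi,v)\mapsto\mathsf B(\xi)^{-1}(v-H(\xi))$. The perturbation $g+\chi a$ is regular if $a$ lies outside the image of $\Sigma$ under this map and is a regular value of its restriction to each $N_j$. The image of $\Sigma$ is a null set because $\dim\Sigma<n$. The critical values form a null set by Sard's theorem for $C^1$ maps between manifolds of equal dimension. ∎

## 5. Proof of Theorem D

The idea is to separate the solutions into classes on the universal cover of an annulus, as in Nielsen theory.

Assume $w\ne1$. Identify $\mathbb R^2$ with $\mathbb C$, and put $\Delta=I-\varphi_T$. On either side of $\partial U$, take a closed collar with coordinates $(r,\theta)\in[0,1]\times\mathbb R/\mathbb Z$, where $\partial U=\{r=0\}$ and the circles are positively oriented. Make it so thin that $f$ and $H$ do not vanish on it, and $\Delta\ne0$ for $r>0$.

Along each circle with $r>0$, the field $H$ has winding number $w$. By the time-$T$ version of (2), $\Delta$ has the same winding number as $f$, namely $1$. Hence a continuous logarithm $\psi=\log(\Delta/H)$ on $(0,1]\times\mathbb R$ satisfies
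$$\psi(r,\theta+1)=\psi(r,\theta)+2\pi i(1-w). \tag{17}$$

Fix a small $\varepsilon>0$. Choose smooth $T$-periodic functions $g_k$ converging to $g(\cdot,\cdot,\varepsilon)$ uniformly on a large compact set, with error at most $\varepsilon$. By (16), the corresponding time-$T$ maps are $\varphi_T+\varepsilon H_k$, with $H_k$ continuous. If $\varepsilon$ is small enough, then for all $k$
$$|H_k/H-1|\le\tfrac12\ \text{ on the collar},\qquad |\Delta|>2\varepsilon|H|\ \text{ on }\{r=1\}.$$
Choose $r_0\in(0,1)$ with $|\Delta|<\varepsilon|H|/2$ on $\{r=r_0\}$.

For $j=1,\dots,|w-1|$, consider on $[r_0,1]\times\mathbb R$ the function
$$\psi-\log\varepsilon-\operatorname{Log}(H_k/H)-2\pi ij ,$$
where $\operatorname{Log}$ is the principal branch. Its real part is negative at $r=r_0$ and positive at $r=1$. By (17), its imaginary part has opposite signs at $\theta=\pm\theta_0$ for large $\theta_0$. The Poincaré–Miranda theorem gives a zero.

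This zero is a fixed point of $\varphi_T+\varepsilon H_k$. It lies in the projection $A_j$ to the collar of the compact set
$$\{r_0\le r\le1,\ |\operatorname{Im}\psi-2\pi j|\le\pi/6\}.$$
The sets $A_j$ do not depend on $k$, and by (17) they are pairwise disjoint.

Letting $k\to\infty$, the Arzelà–Ascoli theorem gives a $T$-periodic solution of (1) starting in each $A_j$. At its initial point $|\Delta|\le\frac32\varepsilon|H|$, so it approaches the cycle as $\varepsilon\to0$. Applying this to both collars proves the lower bounds.

For sharpness, take (14) with $n=2$, $F(r)=(r^3,0)$ and $\mathbf M(\theta)=e^{i(w-1)\theta}$. Then $H(e^{i\theta})=2\pi e^{iw\theta}$. With $\theta=\phi-t$, the system becomes
$$\dot r=-r^3+\varepsilon\cos((w-1)\theta),\qquad \dot\theta=\frac{\varepsilon\sin((w-1)\theta)}{1+r}.$$
Along a $2\pi$-periodic solution near the circle, $\theta$ is monotone and changes by less than $2\pi$ over a period. It is therefore constant, at a zero of $\sin((w-1)\theta)$. Then $r$ solves a scalar autonomous equation, so it is constant too, equal to $\pm\varepsilon^{1/3}$. This gives exactly $|w-1|$ solutions on each side.

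For $w=1$, take $\mathbf M\equiv i$. Then $\dot\theta=\varepsilon/(1+r)$, and there are no $2\pi$-periodic solutions near the circle. ∎
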